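\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\gm}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\sM}{\mathsf M}
\newcommand{\bm}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Products in equivariant twisted $K$-theory\\
without properness or orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tu and Xu constructed an associative product on the equivariant twisted
$K$-theory of a crossed module $N\to\gm$, assuming that the Lie groupoid $\gm$
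is proper and that $N$ is equivariantly $K$-oriented. We prove, with neither
assumption, that a representable version of this group is a unital ring, graded
commutative when the twist is a transgression. When $\gm$ is any Lie group with
finitely many components, we identify this ring with the $K$-theory of a reduced
twisted groupoid $C^*$-algebra, by proving the required case of the Baum--Connes
conjecture with coefficients. For arbitrary Lie groupoids the Tu--Xu product does
not extend. We show that the $K$-theory of reduced crossed products has a natural
product, with a unit in the image of the assembly map, exactly when $\gm$
satisfies Poincar\'e duality and the Baum--Connes conjecture with coefficients.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Freed, Hopkins and Teleman \cite{FHT} describe the Verlinde ring of a compact Lie
group as a twisted equivariant $K$-theory group, in which fusion becomes the
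push-forward along the group multiplication. One would like to know which other
twisted $K$-theory groups carry such a product.

Tu and Xu \cite{TX} studied this question for crossed modules
$\varphi:N\to\gm$. Here $\gm\rightrightarrows\gm_0$ is a Lie groupoid acting on a
bundle of Lie groups $N\to\gm_0$, and the basic example is a Lie group acting on
itself by conjugation. An $S^1$-valued $2$-cocycle $c$ on $N\rtimes\gm$ defines a
$\gm$-$C^*$-algebra $A_c$, and
$$K^*_{c,\gm}(N)=K_*(C^*_r(N\rtimes\gm,c))=K_*(A_c\rtimes_r\gm).$$
Suppose that $c$ is part of a \emph{multiplicator} $(c,b,a)$, a set of cochains
making the twist compatible with the multiplication of $N$. The transgression of
any $3$-cocycle on $\gm$ is an example. The main theorem of \cite{TX} gives an
associative product on $K^{*+d}_{c,\gm}(N)$, where $d=\dim N-\dim\gm_0$, provided
that $\gm$ is proper and $N\to\gm_0$ is equivariantly $K$-oriented.

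We ask what remains true without these two hypotheses. The first one excludes
every noncompact group. Internal products for nonproper groupoids, and products on
the $K$-theory of their $C^*$-algebras, are posed as problems in \cite{BCV}.

Let $\fn$ be the bundle of Lie algebras of $N$, and $E$ a universal proper
$\gm$-space. Put
$$R^*_{c,\gm}(N)=KK^*_{E\rtimes\gm}\bigl(C_0(E),\,C_0(E)\otimes C_0(\fn)\otimes
A_c\bigr),$$
with tensor products over $\gm_0$. Call $E$ \emph{smooth} if it is a
$\gm$-manifold and $E\to\gm_0$ is a submersion, and then let $TE$ be its vertical
tangent bundle. The bundle $TE\oplus\fn$ over $E$ always admits an
\emph{orientation twist} $W$, which is an invertible $\gm$-algebra
(Lemma~\ref{lem:W}). We set
$$K^{*+\fo}_{c,\gm}(N)=K_*((W\otimes A_c)\rtimes_r\gm).$$
If $TE\oplus\fn$ is $K$-oriented of rank $d$, this is just $K^{*+d}_{c,\gm}(N)$.

\bigskip\noindent{\bf Theorem A.} {\it Let $N\to\gm$ be any crossed module of Lie
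groupoids, and $(c,b,a)$ a multiplicator.
\begin{enumerate}
\item $R^*_{c,\gm}(N)$ is an associative graded ring with unit.
\item If $E$ is smooth, $K^\tp_*(\gm;W\otimes A_c)$ is an associative graded
ring. If moreover $E/\gm$ is compact, this ring is isomorphic to
$R^*_{c,\gm}(N)$.
\item Both rings are graded commutative if $(c,b,a)$ is a transgression.
\item If $\gm$ is proper, $E=\gm_0$ and $\fn$ is $K$-oriented, the product in (2)
is the Tu--Xu product for the left-invariant $K$-orientation of $N$, up to signs
depending only on $d$ and the degrees.
\end{enumerate}}
\bigskip

The group in (2) is the source of the Baum--Connes assembly map into
$K^{*+\fo}_{c,\gm}(N)$. For proper groupoids that map is bijective, so Theorem A
removes the orientation hypothesis and adds commutativity, as well as a unit when
$\gm_0/\gm$ is compact. The twist $W$ cannot be omitted (Example~\ref{ex:so4}).

For Lie groups we remove properness as well, and the product lives on the
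$K$-theory of the $C^*$-algebra itself.

\bigskip\noindent{\bf Theorem B.} {\it Let $G$ be a Lie group with finitely many
components, $L$ a maximal compact subgroup, and $E=G/L$.
\begin{enumerate}
\item For every crossed module $N\to G$ and every multiplicator $(c,b,a)$, the
group $K^{*+\fo}_{c,G}(N)$ is an associative graded ring with unit. It is graded
commutative if $(c,b,a)$ is a transgression.
\item For the conjugation action there is a ring isomorphism
$K^{*+\fo}_{c,G}(G)\cong K^{*+\fo}_{c,L}(L)$, the multiplicator being restricted
to $L$ on the right.
\end{enumerate}}
\bigskip

For instance, the Verlinde rings of $SU(n)$ are $K$-theory groups of twisted
$C^*$-algebras of the groupoid $SL_n(\C)\rtimes SL_n(\C)$. The Baum--Connes
conjecture with arbitrary coefficients is, to our knowledge, open for such groups.
Theorem B rests on the following case of it.

\bigskip\noindent{\bf Theorem C.} {\it Let a Lie group $G$ with finitely many
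components act smoothly by automorphisms on a Lie group $N$. Let $A$ be an
$N\rtimes G$-algebra whose fibres are algebras of compact operators. Then the
assembly map $K^\tp_*(G;A)\to K_*(A\rtimes_rG)$ is bijective.}
\bigskip

One might hope for the same conclusion over every Lie groupoid. This is false:
Proposition~\ref{prop:no} gives an amenable \'etale groupoid for which no product
is compatible with the Tu--Xu products on its orbits. The construction of
\cite{TX} starts from an external product, and we determine when a unital one
exists. Let $W$ now be any $\gm$-algebra which is invertible in $KK_\gm$, and put
$F(D)=K_0((W\otimes D)\rtimes_r\gm)$. An \emph{external product} is a family of
biadditive maps $F(D)\times F(D')\to F(D\otimes D')$, natural for morphisms of
$KK_\gm$. We do not require associativity.

\bigskip\noindent{\bf Theorem D.} {\it For a Lie groupoid $\gm$ the following are
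equivalent.
\begin{enumerate}
\item $F$ has an external product with a two-sided unit lying in the image of the
assembly map.
\item $\gm$ satisfies the Baum--Connes conjecture with all coefficients, and
Poincar\'e duality holds: cap product with some class in $K_0^\tp(\gm;W)$ is an
isomorphism
$$KK^*_{E\rtimes\gm}(C_0(E),C_0(E)\otimes D)\to K^\tp_*(\gm;W\otimes D)$$
for every $\gm$-algebra $D$.
\end{enumerate}
The product in (1) is then determined by its unit, and it is associative and
commutative.}
\bigskip

Section 2 fixes notation and lists the results we quote. Section 3 shows that
transgressions satisfy a braiding identity. Theorem A is proved in Section 4,
Theorems B and C in Section 5, and Theorem D in Section 6, which ends with the
counterexamples.

Several special cases were known. For compact Lie groups, the twist by the adjoint
representation, the unit and commutativity are due to Freed--Hopkins--Teleman
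\cite{FHT,FHT2}. The closest result for noncompact groups is that of Fok and
Mathai \cite{FM}. They treat the conjugation action of a connected semisimple
group $G$ with $L$ simply connected, and transport the product from $L$ to the
twisted $KK$-group on the topological side. Theorem B concerns the analytic side,
all $G$ with finitely many components, and all crossed modules. B\'arcenas,
Carrillo Rouse and Vel\'asquez \cite{BCV} study external products on the geometric
side of the assembly map; we do not use their results. Products built from
Poincar\'e duality in the base are familiar from string topology \cite{BGNX}.

Our product follows the scheme of \cite{TX}, combined with the Atiyah--Singer
device of passing to tangent bundles. The proof of Theorem C uses both the main
theorem and the method of Chabert--Echterhoff--Nest \cite{CEN}. For a different
characterization of a Baum--Connes property by duality, see \cite{NP}.

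\section{Preliminaries}

\subsection{General notations and definitions}

Spaces and groupoids are locally compact, Hausdorff and second countable, and
$C^*$-algebras are separable. The Lie groupoid $\gm$ acts on the right. Products
of $\gm$-spaces are taken over $\gm_0$. We write $\otimes$ for the maximal tensor
product over $C_0(\gm_0)$, $\otimes_X$ for that over $C_0(X)$, and
$\one=C_0(\gm_0)$. Tangent bundles are vertical tangent bundles.

A \emph{crossed module} consists of a Lie groupoid $N\rightrightarrows\gm_0$ with
equal source and target maps, a smooth action $x\mapsto x^g$ of $\gm$ on $N$ by
automorphisms, and a morphism $\varphi:N\to\gm$ over $\gm_0$, such that
$$\varphi(x^g)=g^{-1}\varphi(x)g,\qquad x^{\varphi(y)}=y^{-1}xy .$$
Let $N_k$ be the $k$-fold product of $N$, and $p_1,p_2,m:N_2\to N$ the projections
and the multiplication. Left translation identifies $TN$ with $N\times\fn$
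equivariantly.

We fix a locally compact universal proper $\gm$-space $q:E\to\gm_0$ \cite{Tu1}.
Every proper $\gm$-space has an equivariant map to $E$, unique up to equivariant
homotopy. A subset of a proper $\gm$-space is \emph{cocompact} if it is closed and
invariant with compact quotient.

\subsection{Equivariant $KK$-theory}

We regard Le Gall's theory $KK_\gm$ \cite{LeG} as a symmetric monoidal category,
with composition $\circ$. For a $\gm$-space $X$ we abbreviate $KK_{X\rtimes\gm}$
to $KK_X$. A $\gm$-algebra $D$ occurring as an argument of $KK_X$ stands for its
pull-back $C_0(X)\otimes D$. Homotopic equivariant maps $X'\to X$ induce the same
map $KK_X(\one,D)\to KK_{X'}(\one,D)$.

A cocompact proper $\gm$-space $Y$ has a cut-off class
$\lambda_Y\in K_0(C_0(Y)\rtimes\gm)$, compatible with pull-back along maps of such
spaces. By definition $K_*^\tp(\gm;D)=\varinjlim KK^*_\gm(C_0(Y),D)$ over
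cocompact $Y\subset E$, and the assembly map is $\mu[g]=g_*\lambda_Y$. We quote
four results.

\begin{itemize}
\item[(K1)] \cite[Theorem 4.2]{EM1} If $X$ is proper and $B$ is an
$X\rtimes\gm$-algebra, then $g\mapsto g_*\lambda_Y$ is an isomorphism
$\varinjlim KK_X^*(C_0(Y),B)\to K_*(B\rtimes\gm)$, the limit being over cocompact
$Y\subset X$.
\item[(K2)] \cite[\S4]{EM1}, \cite{Ph} With limits over cocompact $Y\subset E$,
there is an exact sequence
$$0\to{\varprojlim}^1KK_Y^{*+1}(\one,D)\to KK^*_E(\one,D)\to
\varprojlim KK^*_Y(\one,D)\to0.$$
\item[(K3)] \cite[\S\S1, 6, 7]{EM2} If $E$ is smooth, there is a Dirac element in
$KK_\gm(C_0(TE),\one)$. Applying (K1), forgetting the $E$-structure and composing
with it gives an isomorphism
$K_*((C_0(TE)\otimes D)\rtimes\gm)\to K^\tp_*(\gm;D)$.
\item[(K4)] \cite{Kas,LeG} For an equivariant Euclidean vector bundle $\xi$, the
algebra $C_0(\xi)$ is equivariantly $KK$-equivalent, over the base, to the
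Clifford bundle of $\xi$. In particular $C_0(\xi\oplus\xi)$ is equivalent to the
unit object.
\end{itemize}

\subsection{Twists and multiplicators}

A \emph{twist} on a $\gm$-space $X$ is an $X\rtimes\gm$-algebra of continuous
trace with spectrum $X$. An \emph{isomorphism of twists} is an isomorphism class
of equivariant $C_0(X)$-linear Morita equivalences. Twists are invertible for
$\otimes_X$.

A $2$-cocycle $c$ on $X\rtimes\gm$ with values in the sheaf $\mathcal S^1$ of
circle-valued functions defines a twist $A_c$. A $1$-cochain $b$ with
$c-c'=\partial b$ defines an isomorphism $A_c\to A_{c'}$, depending only on $b$
modulo coboundaries. These assignments respect sums and pull-backs
\cite[\S\S4.1--4.4]{TX}. If $X$ is proper, twists are classified by
$H^3((X\rtimes\gm)_\bullet;\Z)$ and their automorphisms by
$H^2((X\rtimes\gm)_\bullet;\Z)$ \cite{KMRW,Tu3}. In that case, therefore, twists
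and their isomorphisms extend uniquely, up to isomorphism, from an equivariant
deformation retract.

Let $\partial'$ be the simplicial differential in the direction of $N_\bullet$. A
\emph{multiplicator} consists of cochains $c,b,a$ of degrees $2,1,0$ on
$N\rtimes\gm$, $N_2\rtimes\gm$, $N_3\rtimes\gm$ with
$$\partial c=0,\qquad \partial'c=\partial b,\qquad\partial'b=\partial a .$$
It gives a twist $A=A_c$ on $N$ and an isomorphism
$b:p_1^*A\otimes_{N_2}p_2^*A\to m^*A$. By the last equation, the two isomorphisms
over $N_3$ obtained by applying $b$ twice are equal.

\section{The transgression maps and the braiding}

Define equivariant diffeomorphisms of $N_2$ by
$$\theta(x,y)=(y^{-1}xy,\,y),\qquad \sigma(x,y)=(y,\,y^{-1}xy).$$
Then $m\sigma=m$. The arrows $(x,\varphi(y))$ of $N\rtimes\gm$ act on $A$ and give
an isomorphism $\kappa:p_1^*A\to\theta^*p_1^*A$. Following $\kappa\otimes1$ by the
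flip, we get
$$\hat\kappa:p_1^*A\otimes_{N_2}p_2^*A\to\sigma^*(p_1^*A\otimes_{N_2}p_2^*A).$$

\begin{defn}
A multiplicator is \emph{braided} if $b=\sigma^*b\circ\hat\kappa$.
\end{defn}

Tu and Xu define transgression maps $T_k$ as signed sums of pull-backs over
shuffles, and prove $\partial'T_k=T_{k+1}\partial+(-1)^k\partial T_{k+1}$
\cite[\S3]{TX}. The \emph{transgression} of a $3$-cocycle $e$ on $\gm$ is the
multiplicator $(T_1e,-T_2e,-T_3e)$.

The same formulas apply to \v Cech cochains and to the total complex of an
injective resolution of $\mathcal S^1$ on the site of manifolds. We use the latter
model, in which cochains pull back along all smooth maps. This loses nothing. On a
suitable cover a \v Cech cocycle is cohomologous to a cocycle of the second kind,
and the relation above for $k=1$ shows that cohomologous $3$-cocycles give
isomorphic pairs $(A,b)$.

\begin{prop}\label{prop:braid}
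Every transgression is braided.
\end{prop}

For finite groups this is the identity behind the braiding of the twisted quantum
double \cite{DPR}.

\begin{proof}
For $y\in N$ and a composable sequence $g=(g_1,\dots,g_l)$ based at the same unit,
put
$$I_i^yg=(g_1,\dots,g_i,\ \varphi(y^{g_1\cdots g_i}),\ g_{i+1},\dots,g_l),
\qquad0\le i\le l.$$
Writing pull-backs as substitutions, the shuffle formulas read
$$T_1e(x;g)=\sum_j(-1)^je(I^x_jg),\qquad
T_2e(x,y;g)=\sum_{j\le i}(-1)^{i+j}e(I_j^xI_i^yg).$$
The arrows $(x,\varphi(y))$ form a natural transformation between the functors
$p_1$ and $p_1\theta$ from $N_2\rtimes\gm$ to $N\rtimes\gm$. Its prism operator
$$hc(x,y;g)=\sum_i(-1)^ic(x;I_i^yg)$$
satisfies $\partial h+h\partial=\theta^*p_1^*-p_1^*$.

The isomorphism $\kappa$ is the one defined by $-hc$. Indeed, a natural
transformation is a functor on the product of $N_2\rtimes\gm$ with the pair
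groupoid on two points. Both isomorphisms depend naturally on the pull-back of $c$
to this product. Every cocycle there is cohomologous to the pull-back of a
normalized cocycle on $N_2\rtimes\gm$, and for such a cocycle both are the
identity.

Now $hT_1e(x,y;g)=\sum_{i,j}(-1)^{i+j}e(I_j^xI_i^yg)$. The terms with $j\le i$ add
up to $T_2e(x,y;g)$. For $j>i$ we have $I_j^xI_i^y=I_i^yI_{j-1}^{x'}$ with
$x'=y^{-1}xy$, so the remaining terms add up to $-T_2e(y,x';g)$. Hence
$hT_1=T_2-\sigma^*T_2$. For $c=T_1e$ and $b=-T_2e$ this says $b=\sigma^*b-hc$.
\end{proof}

\section{Ring structure on the equivariant twisted $K$-theory}

\subsection{Gysin maps}

A \emph{family} is a bundle of smooth manifolds over $E$, in the sense of
\cite{EM2}, with a fibrewise smooth action of $E\rtimes\gm$. Our families will be
open subsets of pull-backs of $\gm$-manifolds submersed over $\gm_0$. Maps of
families are equivariant and fibrewise smooth, and products of families are taken
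over $E$.

Let $g:X\to Y$ be a submersion of families with a $K$-orientation of $\ker dg$.
The action is proper, so $\ker dg$ has an invariant metric. The Dirac operators
along the fibres of $g$ define $g_!\in KK^*_Y(C_0(X),C_0(Y))$. These elements are
compatible with composition, products and base change. For an open embedding,
$g_!$ is the inclusion of an ideal, and for a vector bundle it is the inverse of
the Thom isomorphism. See \cite{CS}, \cite[\S4.3]{KS} and, for groupoids,
\cite[\S4.6]{TX}; the space $E$ enters only as a parameter.

Consider pairs $(X,A)$ consisting of a family and a twist on it. A morphism
$(X,A)\to(Y,B)$ is a submersion $f:X\to Y$ together with an isomorphism
$A\to f^*B$. No orientation is assumed.

\begin{prop}\label{prop:gysin}
The assignment $\sM(X,A)=C_0(TX)\otimes_XA$ extends to a symmetric monoidal functor
to $KK^0_E$, compatible with base change, with the following properties.
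\begin{enumerate}
\item If $f$ is a diffeomorphism, $\sM(f)$ is the isomorphism induced by $Tf$.
\item If $f$ is the projection of a vector bundle, $\sM(f)$ is invertible.
\item Morphisms which are homotopic through morphisms have the same image.
\end{enumerate}
\end{prop}

\begin{proof}
The map $Tf:TX\to TY$ is a submersion. Its vertical bundle is an extension of the
pull-back of $\ker df$ by itself. An invariant splitting identifies it with the
pull-back of $\ker df\otimes\C$. The splittings form a convex set, so $Tf$ has a
canonical $K$-orientation of even rank. For a composite $f'f$, this complex
structure can be chosen compatible with the exact sequence
$$0\to\ker df\to\ker d(f'f)\to f^*\ker df'\to0,$$
and similarly for products. Define $\sM(f)$ as the given isomorphism of twists
followed by $(Tf)_!\otimes_Y1_B$. All the assertions follow from the properties of
$g_!$. For (2), note that $Tf$ is again a vector bundle. For (3), use base change
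from $E\times[0,1]$.
\end{proof}

\subsection{The product and the unit}

Fix a multiplicator. Let $A=A_c$ and
$$M=C_0(TN)\otimes_NA\cong C_0(\fn)\otimes A .$$
The pull-back of $M$ to $E$ is $\sM(q^*N,A)$, and
$R^*_{c,\gm}(N)=KK^*_E(\one,M)$. Put
$$\bm=\sM(m,b)\in KK^0_E(M\otimes M,M),\qquad x\cdot y=\bm\circ(x\otimes y).$$
The same formula sends $x\in KK_E(C_0(Y),M)$ and $y\in KK_E(C_0(Y'),M)$ to an
element of $KK_E(C_0(Y\cap Y'),M)$. By (K1) it therefore also defines a product on
$$R^*_{\rm cpt}=K_*((C_0(E)\otimes M)\rtimes\gm).$$
If $E/\gm$ is compact, then $R^*_{\rm cpt}=R^*_{c,\gm}(N)$. The ring
$R^*_{c,\gm}(N)$ does not depend on the choice of $E$, since any two choices are
equivariantly homotopy equivalent.

\begin{prop}\label{prop:ring}
Both products are associative, and $R^*_{c,\gm}(N)$ has a unit.
\end{prop}

\begin{proof}
The morphisms $(m,b)\circ((m,b)\times1)$ and $(m,b)\circ(1\times(m,b))$ are equal,
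because $\partial'b=\partial a$. Applying $\sM$ gives associativity.

Choose an invariant metric on $q^*\fn$. The exponential map is an open embedding
on the ball bundle of some invariant, continuous, positive radius. Its image
$U\subset q^*N$ is isomorphic, as a family, to the vector bundle $q^*\fn$. On the
unit section $b$ is an isomorphism $A\otimes A\to A$, so $A$ is trivial there, and
hence trivial on $U$. A trivialization makes the projection $U\to E$ a morphism,
and so gives an invertible element $t\in KK_E(\sM(U,A),\one)$. Let
$u\in R^0_{c,\gm}(N)$ be $t^{-1}$ followed by the map induced by $U\subset q^*N$.
Then
$$\bm\circ(u\otimes1_M)=\sM(m|_{U\times q^*N},b)\circ(t^{-1}\otimes1_M).$$
The diffeomorphism $(x,y)\mapsto(x,xy)$ turns $m|_{U\times q^*N}$ into the
projection of a vector bundle. So this element is invertible, and left
multiplication by $u$ is bijective. By symmetry so is right multiplication.

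Choose $\varepsilon$ of degree zero with $u\varepsilon=u$. Every element has the
form $wu$, so $\varepsilon$ is a right unit. In the same way there is a left unit,
and the two coincide.
\end{proof}

\subsection{Commutativity}

So far $\varphi$ has played no role. For a $\gm$-algebra $D$, let $\beta_D$ be the
automorphism of the pull-back of $D$ to $N$ which acts by $\varphi(y)$ on the
fibre over $y$. It is equivariant, since $\varphi(y)g=g\varphi(y^g)$. If $B$ is an
$N\rtimes\gm$-algebra, then $\beta=\beta_D\otimes_N1_B$ is an automorphism of the
$\gm$-algebra $D\otimes B$.

\begin{lem}\label{lem:inner}
For every $x\in KK^*_E(\one,D)$ we have $\beta\circ(x\otimes1_B)=x\otimes1_B$ in
$KK^*_E(B,D\otimes B)$.
\end{lem}

\begin{proof}
Define equivariant maps $f_0,f_1:E\times N\to E$ by $f_0(z,y)=z$ and
$f_1(z,y)=z\varphi(y)$. Represent $x$ by a cycle $(\mathcal E,S)$; as $E$ is
proper, we may take $S$ invariant \cite[\S6.3]{Tu1}. The arrows $(z,\varphi(y))$
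act by an equivariant unitary $f_0^*\mathcal E\to f_1^*\mathcal E$. It is
semilinear over $\beta_D$ and carries $f_0^*S$ to $f_1^*S$. Hence
$\beta_D\circ f_0^*x=f_1^*x$.

The space $E\times N$ is proper and $E$ is universal, so $f_0$ and $f_1$ are
homotopic. Thus $\beta_D\circ f_0^*x=f_0^*x$ in $KK_{E\times N}(\one,D)$. Now
tensor with $1_B$ over $N$ and forget the $N$-structure.
\end{proof}

\begin{prop}\label{prop:comm}
For a braided multiplicator, $R^*_{c,\gm}(N)$ and $R^*_{\rm cpt}$ are graded
commutative.
\end{prop}

\begin{proof}
Let $\tau$ be the flip of $M\otimes M$. Applying $\sM$ to the braiding identity
gives $\bm=\bm\circ\tau\circ\Theta$, where $\Theta$ is the automorphism of
$M\otimes M$ induced by $T\theta$ and $\kappa\otimes1$.

Put $\chi(x,y)=y^{-1}xy$. For $\xi\in T_xN$, $\eta\in T_yN$ and $t\in[0,1]$, set
$$\theta_t(\xi,\eta)=(d\chi(\xi,t\eta),\eta).$$
These are equivariant vector bundle automorphisms of $TN\times TN$ covering
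$\theta$. We have $\theta_1=T\theta$, and
$\theta_0(\xi,\eta)=(\xi^{\varphi(y)},\eta)$ by the second crossed module
identity. So $\Theta$ is homotopic to the automorphism $\beta$ associated with
$D=B=M$.

Let $x\in KK^i_E(\one,M)$ and $y\in KK^j_E(B',M)$, for any $B'$. Since
$x\otimes y=(x\otimes1_M)\circ y$, Lemma~\ref{lem:inner} gives
$$\bm\circ(x\otimes y)=\bm\circ\tau\circ\beta\circ(x\otimes y)
=\bm\circ\tau\circ(x\otimes y)=(-1)^{ij}\,\bm\circ(y\otimes x).$$
The case $B'=\one$ settles $R^*_{c,\gm}(N)$. In $R^*_{\rm cpt}$, the products of
$x\in KK_E(C_0(Y),M)$ with $y\in KK_E(C_0(Y'),M)$, in either order, are unchanged
when $x$ is replaced by its image in $KK_E(\one,M)$. So the case $B'=C_0(Y')$
settles $R^*_{\rm cpt}$.
\end{proof}

\subsection{The orientation twist and topological $K$-theory}

Let $\xi$ be an equivariant real vector bundle over $E$. An \emph{orientation
twist} for $\xi$ is an algebra $W=C_0(V)\otimes\Omega$, together with an
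equivalence $q^*W\otimes_EC_0(\xi)\cong\one$ in $KK_E$. Here $V$ is an equivariant
Euclidean bundle over $\gm_0$ and $\Omega$ is a twist on $\gm_0$. By (K4), $W$ is
invertible in $KK_\gm$. A $K$-orientation of a bundle $\xi$ of rank $d$ makes
$W=C_0(\R^d)\otimes\one$ an orientation twist.

\begin{lem}\label{lem:W}
Every $\xi$ admits an orientation twist.
\end{lem}

\begin{proof}
For a space $X$ over $\gm_0$, equivariant maps from the proper $\gm$-space
$X\times\gm$ to $E$ are the same as maps $X\to E$ over $\gm_0$. By universality,
$q$ is therefore a fibrewise homotopy equivalence. It follows that
$(E\rtimes\gm)_\bullet\to\gm_\bullet$ is a levelwise homotopy equivalence, so it
induces an isomorphism on cohomology with coefficients in $\Z/2$.

The parity of the rank of $\xi$ and the class $w_1(\xi)$ thus descend to $\gm$.
Hence there is a sum $V$ of line bundles with structure group $\{\pm1\}$ such that
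$q^*V\oplus\xi$ is oriented and of even rank. Its Clifford bundle is equivalent to
the twist defined by $w_2(q^*V\oplus\xi)$. This class also descends to $\gm$. Let
$\Omega$ be the corresponding twist, which has order at most two, and apply (K4).
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition~\ref{prop:ring}. Suppose that $E$ is smooth, and let $W$
be an orientation twist for $TE\oplus q^*\fn$. By (K4),
$q^*W\otimes_EC_0(TE)\cong C_0(q^*\fn)$ in $KK_E$. Then (K3) gives
$$K^\tp_*(\gm;W\otimes A)\cong K_*((C_0(TE)\otimes W\otimes A)\rtimes\gm)
\cong R^*_{\rm cpt}.$$
This proves (2). Part (3) follows from Propositions~\ref{prop:braid}
and~\ref{prop:comm}.

For (4), let $o$ be the $K$-orientation of $\fn$. The Tu--Xu product is the
external product followed by $b$ and $m_!$. Here $\ker dm$ is identified with
$\fn$ by $p_1$ and left translation, and is oriented by $o$. Let $o'$ be the
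$K$-orientation of $\fn$ for which $o\oplus o'$ is the complex one. Use $o'$ to
orient $\pi:TN\to N$. We get a Thom isomorphism
$\pi_!:R^*_{\rm cpt}\to K^{*+d}_{c,\gm}(N)$. In the left trivialization,
$$Tm(x,v;y,w)=(xy,\ \Ad(y^{-1})v+w).$$
The equal maps $\pi\circ Tm$ and $m\circ(\pi\times\pi)$ thus both have the
$K$-orientation $o\oplus o'\oplus o'$, up to the order of the summands, in two
trivializations of the vertical bundle which differ by a unipotent triangular
transformation. So $\pi_!$ is multiplicative, up to the signs which arise from
reordering graded factors.
\end{proof}

\section{Ring structure for noncompact Lie groups}

In this section $G$ is a Lie group with finitely many components, and $H^\circ$
denotes the identity component of a group $H$.

\subsection{The assembly map}

Every closed subgroup $H$ of $G$ is exact and has a $\gamma$-element. The assembly
map for an $H$-algebra $B$ is bijective if and only if the group
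$$O(H,B)=(1-\gamma)K_*(B\rtimes_rH)$$
vanishes. This and the following results are stated in \cite[\S\S1--3]{CEN}; the
second and third come from \cite{CE}, together with \cite{HK}.

\begin{itemize}
\item[(O1)] $O(H,\cdot)$ commutes with inductive limits and turns extensions into
six-term exact sequences.
\item[(O2)] For a closed subgroup $H'\subset H$, we have
$O(H,\mathrm{Ind}_{H'}^HB)=0$ if and only if $O(H',B)=0$.
\item[(O3)] Let $Q$ be an amenable quotient of $H$ which is discrete or has
finitely many components. If $O(H',B)=0$ for the preimage $H'$ of every compact
subgroup of $Q$, then $O(H,B)=0$.
\item[(O4)] If $H$ has finitely many components and $B$ is an algebra of compact
operators, with any action, then $O(H,B)=0$.
\end{itemize}

The orbits of $G$ in a Lie group need not be locally closed, so we first pass to
better subgroups. Let $H_1$ be the closure of $[H^\circ,H^\circ]$. Call a closed
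subgroup $H\subset G$ \emph{tame} if it has finitely many components and $H/H_1$
is compact.

\begin{lem}\label{lem:red}
Let $H\subset G$ be closed with $\pi_0(H)$ amenable. If $O(H',B)=0$ for every tame
$H'\subset H$, then $O(H,B)=0$.
\end{lem}

\begin{proof}
By (O3) for $Q=\pi_0(H)$, we may assume that $H$ has finitely many components. We
use induction on $\dim H$. If $H$ is not tame, $Q=H/H_1$ is amenable with
noncompact identity component. The preimages of its compact subgroups have
finitely many components and smaller dimension than $H$. Apply (O3) again.
\end{proof}

\begin{lem}\label{lem:alg}
Let $H$ be tame and $\rho:H\to GL_n(\R)$ a representation. Then $\rho(H)$ is
semialgebraic, and $\pi_0(H_v)$ is amenable for the stabilizer $H_v$ of every
$v\in\R^n$.
\end{lem}

\begin{proof}
The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Bo}.
So $\rho([H^\circ,H^\circ])$ is the identity component of a real algebraic group.
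It is closed, and hence equals $\rho(H_1)$. A maximal compact subgroup $C$ of $H$
maps onto the compact group $H/H_1$ \cite[Theorem XV.3.7]{Ho}. Compact linear
groups are algebraic, so $\rho(H)=\rho(C)\rho(H_1)$ is semialgebraic.

The group $H_v/\ker\rho$ is then semialgebraic too, so it has finitely many
components. Moreover $\pi_0(H^\circ\cap\ker\rho)$ is a quotient of the abelian
group $\pi_1(\rho(H^\circ))$. Thus $\pi_0(H_v)$ is virtually abelian.
\end{proof}

The first step of the next proof is the argument of
\cite[Proposition 3.1]{CEN}, applied to fields which need not be continuous.

\begin{lem}\label{lem:fib}
Let a tame group $H$ act linearly on $\R^n$, and let $B$ be an
$\R^n\rtimes H$-algebra. If $O(H_v,B_v)=0$ for all $v$, then $O(H,B)=0$.
\end{lem}

\begin{proof}
First let $B'$ be a $C([0,1]^k)$-algebra on which $H$ acts fibrewise, such that
$O(H,B'_t)=0$ for all $t$. We claim that $O(H,B')=0$. Treating one coordinate at a
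time, we may assume $k=1$. Cut an interval $I$ into closed halves $I',I''$. Since
$O$ vanishes at the midpoint, (O1) shows that
$$O(H,B'|_I)\to O(H,B'|_{I'})\oplus O(H,B'|_{I''})$$
is an isomorphism. A nonzero class would therefore stay nonzero on a nested
sequence of intervals shrinking to a point $t$. This contradicts
$\varinjlim O(H,B'|_{I_j})=O(H,B'_t)=0$.

By Lemma~\ref{lem:alg}, the orbit equivalence relation on $\R^n$ is semialgebraic.
So there is a semialgebraic map $s:\R^n\to\R^n$ whose nonempty fibres are exactly
the orbits \cite[Chapter 6, (1.2)]{vdD}. Let $X\subset\R^n$ be closed, invariant,
semialgebraic and nonempty. Let $S$ be the set of points of $X$ near which $s|_X$
is continuous. Then $S$ is open in $X$, invariant and semialgebraic, and
$\dim(X\setminus S)<\dim X$ by cell decomposition. By (O1) and induction on
$\dim X$, it suffices to show that $O(H,B|_S)=0$.

Through $s$ and a homeomorphism $\R^n\cong(0,1)^n$, the algebra $B|_S$ is a
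$C([0,1]^n)$-algebra with fibrewise action. Its nonzero fibres are the
restrictions of $B$ to the orbits. These orbits are closed in $S$, so the fibres
are isomorphic to $\mathrm{Ind}_{H_v}^HB_v$. Now apply (O2) and the claim.
\end{proof}

\begin{proof}[Proof of Theorem C]
Call a closed subset $X\subset N$ \emph{good} if $O(H,A|_X)=0$ for every tame
$H\subset G$ which preserves $X$. The three lemmas yield the following principle.
\begin{quote}
Let a tame group $H$ preserve $X$. If $X$ has a continuous $H$-equivariant map to
a finite-dimensional representation of $H$, all of whose nonempty fibres are good,
then $O(H,A|_X)=0$.
\end{quote}
Indeed, Lemmas~\ref{lem:alg} and~\ref{lem:red} verify the hypothesis of
Lemma~\ref{lem:fib}.

Let $Z$ be the kernel of $\Ad:N\to GL(\fn)$. The group $Z^\circ$ is abelian; let
$\T$ be its maximal torus. The subgroups $\T\subset Z^\circ\subset Z$ are
$G$-invariant. Points are good by (O4). We work upwards through the cosets of
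these subgroups, denoting by $H$ a tame group which preserves the set under
consideration.

\emph{Cosets of $\T$ are good.} The group $H$ acts on $x\T$ by affine maps, and
$H^\circ$ acts trivially on the characters of $\T$. Choose a finite $H$-invariant
set of characters $\chi$ separating the points of $\T$. The functions
$xt\mapsto\chi(t)$ span an $H$-invariant space. Evaluation is an equivariant
injection of $x\T$ into its dual, so the principle applies.

\emph{Cosets of $Z^\circ$ are good.} The quotient $xZ^\circ/\T$ is a real affine
space on which $H$ acts by affine maps. It embeds equivariantly in the dual of its
space of affine functions. The resulting map on $xZ^\circ$ has cosets of $\T$ as
fibres.

\emph{Cosets of $Z$ are good.} The algebra $A|_{xZ}$ is the direct sum, over the
$H$-orbits of components of $xZ$, of algebras induced from the stabilizers of
components. These stabilizers are open in $H$, hence tame. Apply the previous
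step, (O2) and (O1).

\emph{$N$ is good.} The map $\Ad:N\to\mathrm{End}(\fn)$ is equivariant, and its
nonempty fibres are cosets of $Z$.

Finally, Lemma~\ref{lem:red} for $H=G$ gives $O(G,A)=0$.
\end{proof}

\subsection{The ring structure and the conjugation action}

\begin{proof}[Proof of Theorem B]
The space $E=G/L$ is universal, smooth and cocompact. The algebra $W\otimes A_c$
is a twist on the Lie group $V\times N$, on which $G$ acts by automorphisms.
Theorems C and A now give
$$K^{*+\fo}_{c,G}(N)\cong K^\tp_*(G;W\otimes A_c)\cong R^*_{c,G}(N),$$
and (1) follows.

Let $N=G$. Restriction to the base point of $G/L$ identifies $KK_E$ with $KK_L$.
So $R^*_{c,G}(G)=KK^*_L(\C,\sM(G,A))$, where $\sM$ is now the functor for the
compact group $L$. We compare $\sM(G,A)$ with $\sM(L,A|_L)$.

There are a representation $\mathfrak p$ of $L$ and a map $\psi:\mathfrak p\to G$,
equivariant for conjugation and with $\psi(0)=1$, such that
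$(l,v)\mapsto l\psi(v)$ is a diffeomorphism $L\times\mathfrak p\to G$
\cite[Theorem XV.3.1]{Ho}. For $g=l\psi(v)$ put $r(g)=l$ and $g_t=l\psi(tv)$.
There is a unique isomorphism $A\to r^*(A|_L)$ which is the identity on $L$. It
makes $r$ a morphism, and $\sM(r)$ is invertible by
Proposition~\ref{prop:gysin}(2).

The maps $f_t(g,g')=r(g_tg'_t)$ join $m\circ(r\times r)$ to $r\circ m$. Each is a
submersion, because $f_t(lg,g')=lf_t(g,g')$ for $l\in L$. On $L\times L$ they all
equal $m$. The isomorphism $b|_{L\times L}$ extends uniquely over
$G\times G\times[0,1]$ and makes $(f_t)$ a homotopy of morphisms. By uniqueness,
its ends are the morphisms $(m,b|_{L\times L})\circ(r\times r)$ and
$r\circ(m,b)$. By Proposition~\ref{prop:gysin}(3), $\sM(r)$ is multiplicative.
This proves (2).
\end{proof}

\begin{ex}
Let $G=SL_n(\C)$ and $L=SU(n)$, with $n\ge2$. By van Est's theorem the smooth
cohomology of $G$ with real coefficients in degree $4$ is $H^4(SU(n);\R)=0$. So
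every $k\in H^4(BG;\Z)=\Z$ comes from an $\mathcal S^1$-valued $3$-cocycle $e$ on
$G$. Let $c=T_1e$. Since $L$ is simply connected, the orientation twist is a shift
of degree. For $k\ge n$, with the sign convention of \cite{FHT}, Theorem B and
\cite{FHT} identify $K_{n^2-1}(C^*_r(G\rtimes G,c))$ with the Verlinde ring of
$SU(n)$ at level $k-n$.
\end{ex}

\begin{rmk}
Theorem A puts a unital ring structure on $K^{*+\fo}_{c,\gm}(N)$ whenever $E$ is
smooth and cocompact and the assembly map for $W\otimes A_c$ is bijective. The
last condition also holds for amenable groupoids \cite{Tu2} and for groups with
the Haagerup property \cite{HK}. This covers, for example, cocompact Fuchsian
groups.
\end{rmk}

\section{External products and Poincar\'e duality}

\subsection{The criterion}

Let $W$ be invertible in $KK_\gm$, with inverse $W'$. For cocompact $Y\subset E$
put $P_Y=W'\otimes C_0(Y)$. Besides $F$, we use the functors
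$$F^\tp(D)=K_0^\tp(\gm;W\otimes D),\quad R(D)=KK^0_E(\one,D),\quad
R_Y(D)=KK^0_Y(\one,D).$$
We may regard $\lambda_Y$ as an element of $F(P_Y)$. An element of $F^\tp(D)$ is
the class $[g]$ of some $g\in KK_\gm(P_Y,D)$, and $\mu[g]=g_*\lambda_Y$. An element
$h\in R_Y(D)$ gives a morphism $P_Y\to P_Y\otimes D$. By (K1),
$h\mapsto h_*\lambda_Y$ identifies $R_Y(D)$ with $F(P_Y\otimes D)$. Writing $h_Y$
for restriction to $Y$, the cap product in Theorem D is
$$h\cap[f]=[(f\otimes1_D)\circ h_Y],\qquad h\in R(D),\quad f\in KK_\gm(P_Y,\one).$$

For a $Y\rtimes\gm$-algebra $B$, (K1) gives $F(B)\cong KK_Y(P_Y,B)$. Forgetting the
$Y$-structure, we get a map $\epsilon_Y:F(B)\to F^\tp(B)$. It is natural for
morphisms of $KK_Y$, and it satisfies $\mu\epsilon_Y=\mathrm{id}$ and
$\epsilon_Y(\lambda_Y)=[1_{P_Y}]$.

\begin{lem}\label{lem:two}
Let $Y,Y'\subset E$ be cocompact, $B$ a $(Y\times Y')\rtimes\gm$-algebra, and
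$w\in F(B)$. Let $p_1,p_2$ be the projections of $Y\times Y'$.
\begin{enumerate}
\item $\epsilon_Y(w)=\epsilon_{Y'}(w)$.
\item There is a cocompact $Y''\supset Y\cup Y'$ such that
$(p_1^*h)_*w=(p_2^*h)_*w$ in $F(B\otimes D)$, for all $D$ and all
$h\in R_{Y''}(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity of $K$-theory, $w$ comes from an ideal $C_0(U)B$, where
$U\subset Y\times Y'$ is open and invariant with cocompact closure $Z$. By
naturality we may replace $B$ by this ideal, which is a $Z\rtimes\gm$-algebra.
Then $w=g_*\lambda_Z$ for some $g\in KK_Z(W'\otimes C_0(Z),B)$, and
$$\epsilon_Y(w)=[g\circ p_1^*],\qquad\epsilon_{Y'}(w)=[g\circ p_2^*].$$
The maps $p_1,p_2:Z\to E$ are equivariantly homotopic. As $Z$ is cocompact, the
homotopy is proper and takes values in a cocompact set $Y''\supset Y\cup Y'$. Both
assertions follow by homotopy invariance.
\end{proof}

\begin{proof}[Proof of Theorem D]
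The functor $R$ has an associative, commutative and unital external product, the
tensor product in $KK_E$. Under (2), the map $h\mapsto\mu(h\cap[f])$ transports it
to $F$, and the unit becomes $\mu[f]$. So (2) implies (1).

Assume (1). Write the unit as $u=f_*\lambda_X$, with $X\subset E$ cocompact and
$f\in KK_\gm(P_X,\one)$.

\emph{The assembly map is bijective.} Define a natural map $s:F(D)\to F^\tp(D)$ by
$$s(x)=(f\otimes1_D)_*\,\epsilon_X(\lambda_X\cdot x).$$
Then $\mu s(x)=u\cdot x=x$. The element $f\otimes1_{P_Y}$ is a morphism of $KK_Y$,
so Lemma~\ref{lem:two}(1) gives
$$s(\lambda_Y)=(f\otimes1_{P_Y})_*\,\epsilon_Y(\lambda_X\cdot\lambda_Y)
=\epsilon_Y(u\cdot\lambda_Y)=[1_{P_Y}].$$
Hence $s\mu[g]=g_*s(\lambda_Y)=[g]$. So $\mu$ is bijective in degree zero for all
coefficients $W\otimes D$. Using suspensions and the invertibility of $W$, it is
bijective in all degrees and for all coefficients.

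\emph{Poincar\'e duality holds.} Define
$$\delta_Y:F(D)\to F(P_Y\otimes D)=R_Y(D),\qquad\delta_Y(x)=\lambda_Y\cdot x,$$
$$\pi:R_X(D)\to F(D),\qquad\pi(h)=(f\otimes1_D)_*h_*\lambda_X .$$
The maps $\delta_Y$ are compatible with restriction, and
$\pi\delta_X(x)=u\cdot x=x$. Given $Y$, apply Lemma~\ref{lem:two}(2) to
$w=\lambda_Y\cdot\lambda_X$. For $h\in R_{Y''}(D)$ we obtain
\begin{align*}
\delta_Y\pi(h_X)&=(1\otimes f\otimes1)_*(p_2^*h)_*w
=(1\otimes f\otimes1)_*(p_1^*h)_*w\\
&=(h_Y)_*(\lambda_Y\cdot u)=(h_Y)_*\lambda_Y .
\end{align*}
That is, $\delta_Y\pi(h_X)=h_Y$. Thus the inverse system $(R_Y(D))_Y$ is
pro-isomorphic to the constant system $F(D)$. The same holds for the suspension of
$D$, so the ${\varprojlim}^1$ term in (K2) vanishes. Hence
$$\Pi:R(D)\to F(D),\qquad \Pi(h)=\pi(h_X)=\mu(h\cap[f]),$$
is bijective. Since $\mu$ is bijective, so is the cap product. This proves (2).

\emph{Uniqueness.} Let $h\in R(D)$, $k\in R(D')$ and $w=\lambda_X\cdot\lambda_X$.
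Up to reordering tensor factors, naturality and Lemma~\ref{lem:two}(2) give
\begin{align*}
\Pi(h)\cdot\Pi(k)&=(f\otimes f\otimes1)_*(p_1^*h\otimes p_2^*k)_*w\\
&=(f\otimes f\otimes1)_*(p_1^*(h\otimes k))_*w=\Pi(h\otimes k).
\end{align*}
So the product is the one transported from $R$. Finally, $u$ determines
$[f]=\mu^{-1}(u)$, and hence $\Pi$.
\end{proof}

\begin{rmk}
Under the conditions of Theorem D we have
$K_*((W\otimes M)\rtimes_r\gm)\cong R^*_{c,\gm}(N)$, so the left side is a unital
ring for every crossed module and multiplicator. If $E$ is smooth and cocompact,
Poincar\'e duality holds by (K3), with $W$ an orientation twist for $TE$. For a Lie
group $G$ with finitely many components, the assembly map for this $W$ is
bijective by Theorem C. So a unital external product on $F$ exists if and only if
$G$ satisfies the Baum--Connes conjecture with all coefficients. This is why
Theorem B requires an argument specific to crossed modules.
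\end{rmk}

\subsection{Counterexamples}

For proper groupoids, the Tu--Xu product commutes with restriction to closed
invariant submanifolds of $\gm_0$, since each step of its construction does. No
extension to all Lie groupoids has this property.

\begin{prop}\label{prop:no}
There is an amenable \'etale Lie groupoid $\gm$, with compact unit space and
trivial isotropy groups, such that the following holds for $N=\gm_0$ and the zero
multiplicator. Every orbit is finite, but no product on $K^0_{0,\gm}(N)$ restricts
to the Tu--Xu product on every orbit.
\end{prop}

\begin{proof}
Let $\gm=\{(i,j,z)\in\{1,2\}^2\times S^1: i=j\text{ or }z\ne1\}$. This is an open
subgroupoid of the product of the pair groupoid on two points with the space
$S^1$. Its $C^*$-algebra consists of the continuous maps $S^1\to M_2(\C)$ which are
diagonal at $1$. Let $e_1,e_2$ be the classes of the two constant diagonal
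projections of rank one.

Evaluation at $1$ is injective on $K_0$, because $K_0(C_0(\R))=0$. The two points
over $1$ are separate orbits, each with ring $\Z$, and $e_1,e_2$ restrict there to
$(1,0)$ and $(0,1)$. This forces $e_1e_2=0$. The two points over $-1$ form a single
orbit with ring $\Z$, in which both $e_1$ and $e_2$ restrict to $1$. So $e_1e_2$
restricts to $1$, a contradiction.
\end{proof}

\begin{ex}
Let $\gm$ be the free group of rank two, $E$ its Cayley tree, and
$W=C_0(V)\otimes\Omega$ as in Section 4.4. For $D=C_0(\gm)$, the group
$K_*((W\otimes D)\rtimes_r\gm)=K_*(W)$ has rank one. On the other hand,
$KK^*_E(\one,D)$ is the compactly supported $K$-theory of the tree, which has
infinite rank. So Poincar\'e duality fails. All assembly maps are bijective
\cite{HK}, so by Theorem D there is no unital external product at all.
\end{ex}

\begin{ex}\label{ex:so4}
Let $G=SO(4)$ act on $N=\R^4$, with $\varphi$ trivial and $c=0$. The representation
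ring of $\mathrm{Spin}(4)$ is $\Z[x,y]$, where $x,y$ are the half-spin
representations. Its even part is the representation ring $\Lambda$ of $G$. By
(K4), $K_G^0(N)$ is its odd part, and $K^1_G(N)=0$.

Suppose that $K^*_G(N)$ had a $\Lambda$-bilinear product with a unit $u$. The
module is torsion-free of rank one, so the product would be $v\cdot w=vw/u$. Then
$u$ would divide both $x^2$ and $y^2$, which is impossible for an odd polynomial.
The rings of Theorem A are unital $\Lambda$-algebras, so the orientation twist
cannot be left out.
\end{ex}

\begin{rmk}
Three restrictions remain. We assume throughout that $N\to\gm_0$ is a submersion,
so singular inertia spaces are not covered. Theorem D describes products defined
for all coefficient algebras, and an individual group $K^*_{c,\gm}(N)$ may be a
ring even when its conditions fail. Lastly, the condition on the unit in Theorem D
is automatic if the assembly map for $W$ is onto; we do not know whether it can be
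dropped in general.
\end{rmk}

\end{document}
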